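\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Orth}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\AC}{\mathsf{AC}^0}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\acc}{acc}

\title{State Tracking in Linear Recurrent Networks via O-Minimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A linear recurrent network is a stack of layers $h_t=A_th_{t-1}+B_t$ whose coefficients are computed from the input and from the layers below. Such networks are known to fail at tracking products in various finite groups. The existing proofs, however, assume either limited precision, or bounded states, continuous maps and a uniform decision margin. We settle the problem in exact real arithmetic without these assumptions, for all real and complex diagonal or triangular transitions, and more generally for block-triangular transitions with well-conditioned diagonal blocks. The nonlinearities need only be definable in an o-minimal structure, as the standard ones are. We show that on random inputs each layer adds no more than a compact group extension, and deduce the exact optimal asymptotic accuracy on every finite group $G$. For nonnegative gates, as in Mamba, it is the chance level $1/|G|$ at every depth. For $L$ sufficiently wide layers with complex gates it is $1/|G^{(L)}|$, where $G^{(L)}$ is the $L$th derived subgroup. We also characterise the regular languages that these networks recognise.
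\end{abstract}

\section{Introduction}

Linear recurrent networks, also called state-space models, are sequence models in which every layer is a linear dynamical system with varying coefficients. An \emph{architecture} with $L$ layers reads letters $a_1,a_2,\ldots$ and computes
\begin{equation}\label{eq:stack}
h^\ell_t=A^\ell(y^\ell_t)\,h^\ell_{t-1}+B^\ell(y^\ell_t),\qquad
y^\ell_t=(\theta_t,a_t,h^1_{t-1},\ldots,h^{\ell-1}_{t-1}),
\end{equation}
for $1\le\ell\le L$, together with an output $o_t=\mathrm{Out}(y^{L+1}_t)$. The states $h^\ell_t$ are real vectors or matrices. The vector $\theta_t$ holds the weights and the positional encoding. Feedforward networks, normalisation and residual connections are absorbed into the maps $A^\ell$, $B^\ell$ and $\mathrm{Out}$. The current states of the lower layers are functions of $y^\ell_t$, so layer $\ell$ has access to these too.

The standard test of the memory of such a model is \emph{state tracking}: the letters are elements of a finite group $G$, and $o_t$ should be the product $g_t=a_1\cdots a_t$. The case $|G|=2$ is parity. Merrill et al.~\cite{MPS} showed that at logarithmic precision, diagonal models cannot track non-solvable groups unless $\mathsf{TC}^0=\mathsf{NC}^1$. At finite precision there are unconditional results. Nonnegative gates, such as those of Mamba~\cite{Mamba}, cannot compute parity~\cite{SVH,Grazzi}, and $L$ complex diagonal layers track exactly the solvable groups of derived length at most $L$~\cite{Shak}. Results of this kind can depend on the number format: with unsigned integers, nonnegative gates do compute parity~\cite{Nowak}.

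It is therefore natural to ask what the model itself, over the real numbers, can do. A single register $h_t=h_{t-1}/2+a_t$ then stores an entire binary input, and the layers above it may amplify arbitrarily small differences. The strongest result so far is the cascade theorem of Rochau~\cite{Rochau}. It characterises the groups that can be tracked when the reachable states are bounded, all maps are continuous on their closure, and every decision has a uniform positive margin. These hypotheses exclude counters, exact comparisons, and networks that are always right but with shrinking confidence. Nor can they simply be deleted, since a counter followed by a sine computes parity. To our knowledge, it has remained open whether a deep Mamba network in exact arithmetic can compute parity, and whether a complex diagonal one can track $A_5$.

We answer both questions negatively by using a property that the nonlinearities found in practice have and the sine lacks. We call an architecture \emph{definable} if its maps are first-order definable in an o-minimal expansion of the real field. This allows arithmetic, comparisons, $\arg\max$, ReLU, $\exp$, $\log$, softmax, normalisation, trigonometric functions on bounded intervals, and all their compositions~\cite{vdDM}.

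We say that a layer is in \emph{block form} if its transition $A$ is block upper triangular, with a fixed pattern and with diagonal blocks $\lambda_jC_j$. Here $\lambda_j\ge0$ is a definable scalar function and $C_j$ is a definable $k_j\times k_j$ matrix function of one of two kinds:
\begin{itemize}
\item[(i)] $C_j$ takes values in a given closed subgroup $K_{(j)}$ of $\Orth(k_j)$;
\item[(ii)] $C_j$ takes values in a compact subset of $\GL_{k_j}(\R)$, in which case we put $K_{(j)}=\Orth(k_j)$.
\end{itemize}
The \emph{rotation group} of the layer is $\prod_jK_{(j)}$. The scalars $\lambda_j$ and the off-diagonal blocks need not be bounded. Every triangular layer is in block form: a nonnegative diagonal entry contributes the trivial group, a real one $\{\pm1\}$, and a complex one $\SO(2)$. Short convolutions and sliding-window attention are covered as well, since a window of past values can be kept in an extra layer whose transition is a nilpotent shift.

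Say that a finite group is \emph{involved} in $K$ if it is a quotient of a finite subgroup of $K$. Let $b(G;K_1,\ldots,K_L)$ be the least value of $|G_L|$ over all chains
\begin{equation}\label{eq:chain}
G=G_0\trianglerighteq G_1\trianglerighteq\cdots\trianglerighteq G_L
\quad\text{with $G_{\ell-1}/G_\ell$ involved in $K_\ell$ for all $\ell$.}
\end{equation}
For independent uniform letters $a_t\in G$, the best accuracy of an architecture up to length $n$ is
\[
\acc_n=\sup\ \frac1n\sum_{t=1}^n\Prob(o_t=g_t),
\]
where the supremum is over all $\theta_1,\ldots,\theta_n$ and all initial states. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $G$ be a finite group. Consider a definable architecture whose layers are in block form with rotation groups $K_1,\ldots,K_L$, and let $b=b(G;K_1,\ldots,K_L)$. Then
\[
\limsup_{n\to\infty}\ \acc_n\le 1/b .
\]
Conversely, some semialgebraic architecture with these rotation groups reaches only finitely many states and satisfies $\Prob(o_t=g_t)=1/b$ for all $t\ge1$.
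\end{theorem}

Thus unbounded precision gives no asymptotic advantage over a finite automaton built from the same rotation groups. This holds even if the weights are chosen anew for each $n$ and vary arbitrarily with the position. Nonnegative triangular layers have $b=|G|$, so at every depth they do no better than guessing. For $L$ complex triangular layers, such as those of Mamba-3~\cite{Mamba3} with angles in a bounded interval, the rotation groups are tori. Hence $b\ge|G^{(L)}|$, with equality for sufficiently wide layers. On $A_5$ and $S_5$ their asymptotic accuracy is at most $1/60$. No complexity-theoretic conjecture is involved.

Two limitations should be noted. The proof gives no rate of convergence. It also does not cover diagonal blocks of size at least two whose condition numbers are unbounded.

\paragraph*{Related work}
Theorem~\ref{thm:main} is closest to~\cite[Thm.~13]{Rochau}, where subgroup chains and finite orthogonal groups already govern error-free tracking. Our converse is the same classical coset construction. The hypotheses are incomparable: Rochau allows ill-conditioned blocks and does not require definability, whereas we require neither boundedness, continuity nor a margin. We also determine the optimal accuracy when error-free tracking is impossible. Single layers and restricted stacks in exact arithmetic are studied in~\cite{Shikder,Jia}. For one-layer transformers, infinite-precision lower bounds were obtained in~\cite{Koz} using VC dimension.

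The technique of separating a linear map into a rotation, treated by a compact group, and a scaling, treated by o-minimality, comes from the verification of linear dynamical systems. See Almagor et al.~\cite{ACOW} and the Decomposition Method of Karimov~\cite{Karimov}. Those works concern powers of one matrix. We need a version for non-commuting matrices generated by lower layers, and there the amenable reduction theorem~\cite{Zimmer,ACO} takes the place of the Jordan form. We also use Furstenberg's correspondence principle and the Mackey group of a compact extension~\cite{Glasner}. Lemma~\ref{lem:monotone} is a definable analogue of the familiar fact that ergodic measures of monotone random dynamical systems on the line are carried by graphs~\cite{Arnold}.

\section{Preliminaries}

\subsection{O-minimality and types}

An expansion of the ordered field $\R$ is \emph{o-minimal} if every subset of $\R$ definable with parameters is a finite union of points and intervals. We fix such a structure in a countable language, and ``definable'' will mean definable without parameters. This is no restriction, because an architecture uses finitely many symbols and its real constants can be added to the language. Letters and group elements are coded by integers. We use the following consequence of cell decomposition~\cite[Chap.~3]{vdD}.

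\begin{itemize}
\item[(O)] A formula $\varphi(x,y)$, where $y$ is a single variable, is equivalent to a Boolean combination of formulas in $x$ and comparisons $y>f(x)$ or $y\ge f(x)$ with $f$ definable.
\end{itemize}
In particular, as $y$ increases, the truth value of $\varphi(x,y)$ changes a number of times that is bounded independently of $x$.

Let $v$ be a finite tuple of variables, with a copy $v_t$ for each $t\in\Z$. A \emph{type} is a maximal set of formulas in $(v_t)_{t\in\Z}$ each finite subset of which is satisfiable in $\R$. The types form a compact metrisable space $S(v)$, in which each formula defines a clopen set. Every bi-infinite sequence of real tuples has a type, namely the set of formulas it satisfies. Shifting the sequence induces a homeomorphism $\sigma$ of $S(v)$.

If $f$ is a definable function of finitely many of the variables, its \emph{standard part} at a type $p$ is
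\[
\st f=\sup\{q\in\Q : \text{the formula $q<f$ belongs to $p$}\}\in[-\infty,\infty].
\]
It depends continuously on $p$. Where finite, it respects sums and products. We apply it to matrices entrywise. If a definable matrix function takes values in a compact set, then so does its standard part.

\subsection{Ergodic theory}

A \emph{system} is an invertible ergodic measure-preserving transformation $T$ of a standard probability space $(\Omega,\Prob)$. Null sets are ignored throughout. For a random variable $f$ we write $f_t=f\circ T^t$. A $\sigma$-algebra $\B$ is \emph{invariant} if $T^{-1}\B=\B$.

A \emph{process} is a system together with a measurable map $p\colon\Omega\to S(v)$ satisfying $p\circ T=\sigma\circ p$. A formula $\varphi$ defines the event $\{\omega:\varphi\in p(\omega)\}$. For a subtuple $x$ of $v$, let $\F(x)$ be the invariant $\sigma$-algebra generated by the formulas in $(x_t)_{t\in\Z}$. It records the outcomes of all definable tests on $x$. In general this is more than the standard parts of the $x_t$, since a test can compare infinitesimal or infinite quantities.

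An \emph{extension} of a process is a process, possibly with more variables, on a system $\Omega'$ that factors onto $\Omega$, whose restriction to the old variables is the given process. We regard events of $\Omega$ as events of $\Omega'$. We shall use the following standard construction.

\begin{itemize}
\item[(E)] Let $\nu$ be a shift-invariant probability measure on $S(v,s)$ whose marginal on $S(v)$ is the law of $p$, and let $\nu(Z)=1$. Then the process has an extension with variables $v,s$ whose type lies in $Z$ almost surely.
\end{itemize}
Indeed, almost any ergodic component of the relatively independent joining of $\Omega$ and $\nu$ over $S(v)$ will do.

\begin{theorem}[Amenable reduction~\cite{Zimmer,ACO}]\label{thm:aco}
Let $\B$ be an invariant $\sigma$-algebra and $M\colon\Omega\to\GL_k(\R)$ be $\B$-measurable. There are a closed subgroup $Q\le\Orth(k)$, a group $\mathcal U$ of upper triangular matrices with positive diagonal that is normalised by $Q$, and $\B$-measurable random matrices $V\in\GL_k(\R)$, $D\in Q$ and $R\in\mathcal U$ such that
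\[
M_tV_{t-1}=V_tD_tR_t\qquad\text{for all }t.
\]
\end{theorem}

This is the Jordan normal form of~\cite{ACO}, applied to the factor $\B$. There, $V_t^{-1}M_tV_{t-1}$ is block upper triangular, and each diagonal block permutes a fixed family of mutually orthogonal coordinate subspaces, acting between them by positive multiples of isometries. The block-diagonal matrix $D$ collects the permutations and the isometries.

\section{Separating rotation from scaling}

The aim of this section is to describe the information that a layer $h$ adds to the variables $x$ below it. We show that $\F(x,h)$ is generated over $\F(x)$ by at most one random variable with values in the rotation group. We then determine how much such a variable can reveal about the running product.

\subsection{Monotone recurrences}

We first show that a scalar recurrence which preserves order adds nothing.

\begin{lemma}\label{lem:monotone}
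Suppose that in some process a single variable $u$ satisfies $u_t=F(x_{t-1},x_t,u_{t-1})$, where $F$ is definable and non-decreasing in its last argument. Then $\F(x,u)=\F(x)$.
\end{lemma}

\begin{proof}
By the recurrence, a formula in the variables $x_t,u_t$ can be rewritten so that it mentions only the earliest of its variables $u_t$. By invariance and (O), it therefore suffices to show that $E\in\F(x)$, where $E$ is the event $u_0>f$ or $u_0\ge f$ and $f$ is a definable function of finitely many $x_t$.

Let $E_t=T^{-t}E$. For $t\ge0$, the variable $u_t$ is a non-decreasing definable function of $u_0$, with parameters among the $x_s$. Hence $E_t$ is expressed by a formula $u_0\in I_t$, where $I_t$ is an upward-closed set defined from the $x_s$. Any two such sets are nested. Fix $m$, and order $\{0,\ldots,m-1\}$ by decreasing $I_t$, breaking ties by index. This random ordering is $\F(x)$-measurable, and
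\[
J=\{0\le t<m: E_t\text{ occurs}\}
\]
is one of its initial segments. Let $J'$ be the initial segment of size $\lfloor m\Prob(E)\rfloor$, which is $\F(x)$-measurable. Then
\[
\frac1m\sum_{t=0}^{m-1}\Prob\bigl(E_t\,\triangle\,\{t\in J'\}\bigr)
=\frac1m\,\mathbb{E}\,\bigl|\,|J|-\lfloor m\Prob(E)\rfloor\,\bigr| ,
\]
and the right-hand side tends to $0$ by the ergodic theorem. The distance from $E_t$ to $\F(x)$ does not depend on $t$, so it is zero.
\end{proof}

The lemma extends to matrix recurrences $u_t=U_tu_{t-1}+W_t$, where $U_t,W_t$ are definable from $x_{t-1},x_t$ and $U_t$ is upper triangular with nonnegative diagonal. One applies it to the entries of $u$ in turn, from the bottom row upwards, adding each treated entry to $x$.

\subsection{Standard parts and generic points}

Theorem~\ref{thm:aco} concerns real matrices, so it applies only to the standard part of a transition. The next two lemmas let us return from standard parts to exact recurrences. The first turns a random variable into a variable of the process. Its proof is the usual product construction for invariant types.

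\begin{lemma}\label{lem:lift}
Let $\B\supseteq\F(x)$ be invariant and $f\colon\Omega\to\R$ be $\B$-measurable. The process has an extension with a new variable $y$ such that $\st y_t=f_t$ and $\F(x,y)\subseteq\B$.
\end{lemma}

\begin{proof}
We keep the same system. Let $\varphi$ be a formula in the old variables and $y_{-r},\ldots,y_r$. Define its truth value at $\omega$ to be
\[
\lim_{q_{-r}\downarrow f_{-r}(\omega)}\cdots\lim_{q_r\downarrow f_r(\omega)}
\one\bigl[\varphi(v,q_{-r},\ldots,q_r)\in p(\omega)\bigr],
\]
where the $q_i$ are rational and approach their limits strictly from above. By (O), the indicator changes value a bounded number of times as a function of any one $q_i$. This bound survives pointwise limits in the other arguments, so all the limits exist.

Dummy variables do not affect the definition, and a pointwise limit of types is a type. We thus obtain a type extending $p(\omega)$, in which $\st y_t=f_t(\omega)$. The construction commutes with the shift. Finally, each limit can be computed along dyadic approximations to $f_i$. So if $\varphi$ mentions only $x$ and $y$, its truth value is $\B$-measurable.
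\end{proof}

The second lemma removes infinitesimal errors. It is false that every definable test is insensitive to them, but every test is insensitive to them near a generic point.

\begin{lemma}\label{lem:generic}
Let $E_t$ be a square matrix given by a fixed definable function of $x_{t-1},x_t$, and suppose that $\st E_t=I$. The process has an extension with an invertible matrix variable $W$ such that $W_t=E_tW_{t-1}$ and $\F(x,W)=\F(x)$.
\end{lemma}

\begin{proof}
Call $Y\in\R^N$ \emph{generic} for a type $p$ if $p$ has exactly one completion, in new variables $y=(y_1,\ldots,y_N)$, with $\st y=Y$. At least one completion always exists. By compactness, $Y$ is generic if and only if for every formula $\varphi(v,y)$ there is an open rational box $X\ni Y$ such that $p$ contains
\begin{equation}\label{eq:box}
\forall y\in X\ \varphi(v,y)\qquad\text{or}\qquad\forall y\in X\ \neg\varphi(v,y).
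\end{equation}
In particular, genericity is a Borel condition on $(p,Y)$.

For every $p$, Lebesgue-almost every $Y$ is generic. To see this, use induction on $N$ and Fubini's theorem. Suppose that $(Y_1,\ldots,Y_{N-1})$ is generic, with completion $p'$. There are countably many definable functions $f$. If $Y_N$ differs from $\st f$ at $p'$ for all of them, then the condition $\st y_N=Y_N$ decides every comparison of $y_N$ with such an $f$. By (O), it then decides every formula.

By Fubini's theorem again, there is one invertible real matrix $Y$, of the size of $E_t$, that is generic for $p(\omega)$ for almost all $\omega$. Let $p'(\omega)$ be the unique completion of $p(\omega)$ with $\st W_0=Y$, and define the remaining $W_t$ by the recurrence. This is possible because $\st E_t=I$ makes $E_t$ invertible. We have $\st W_t=Y$ for all $t$. Hence $W_t$ is invertible, and uniqueness gives $\sigma p'(\omega)=p'(T\omega)$.

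By \eqref{eq:box}, a formula $\varphi(v,W_0)$ belongs to $p'(\omega)$ exactly when $p(\omega)$ contains $\forall y\in X\ \varphi(v,y)$ for some open rational box $X\ni Y$. So $p'$ is measurable, and if $\varphi$ mentions only $x$ and $W_0$, its event lies in $\F(x)$. Every $W_t$ is definable from $W_0$ and the $x_s$, which completes the proof.
\end{proof}

\subsection{Dynamics of a layer}

In this subsection, consider a process with variables $x,h$ satisfying
\[
h_t=A_th_{t-1}+B_t .
\]
The coefficients are fixed definable functions of $x_{t-1},x_t$, and $A_t$ is in block form with diagonal blocks $\lambda_{j,t}C_{j,t}$ and rotation group $K$. Put $\bar C_{j,t}=\st C_{j,t}$. These are $\F(x)$-measurable invertible real matrices.

\begin{lemma}\label{lem:triangular}
Let $\B\supseteq\F(x)$ be invariant. Suppose that for every $j$ there are $\B$-measurable random matrices $P$ and $U$, with $P$ invertible and $U$ upper triangular with positive diagonal, such that
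\begin{equation}\label{eq:tri}
\bar C_{j,t}P_{t-1}=P_tU_t .
\end{equation}
Then $\F(x,h)\subseteq\B$.
\end{lemma}

\begin{proof}
We extend the process several times. Let $x'$ denote $x$ together with the variables added so far. We maintain the inclusion $\F(x')\subseteq\B$. In the first three steps, fix $j$ and write $C_t=C_{j,t}$. These steps construct an invertible solution of $\Phi_t=C_t\Phi_{t-1}$.

\emph{Step 1.} Applying Lemma~\ref{lem:lift} entrywise, add matrix variables $\tilde P$ and $\tilde U$, the latter upper triangular, with $\st\tilde P_t=P_t$ and $\st\tilde U_t=U_t$. Both are invertible, and $\tilde U_t$ has positive diagonal.

\emph{Step 2.} Introduce a matrix variable $s$, and put
\[
E_t=s_t^{-1}\tilde P_t^{-1}C_t\tilde P_{t-1}s_{t-1},
\]
with the convention that a singular matrix has inverse $0$. Let $Z$ be the set of types, in all current variables and $s$, such that for every $t$,
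\[
s_t\text{ is invertible},\qquad s_t=\tilde U_ts_{t-1},\qquad\st E_t=I .
\]
The set $Z$ is closed and shift-invariant.

Extend the current random type by setting $s_0=I$ and defining the other $s_t$ by the recurrence. Each $s_t$ is then a finite product of matrices $\tilde U_i^{\pm1}$, so its standard part $\bar s_t$ is finite and invertible. By \eqref{eq:tri},
\[
\st E_t=\bar s_t^{-1}U_t\bar s_{t-1}=I .
\]
The law $\nu_0$ of this extended type is therefore carried by $Z$. Let $\nu$ be a weak limit point of the averages $\frac1n\sum_{i<n}\sigma^i_*\nu_0$. It is shift-invariant, is carried by $Z$, and has the right marginal on the old variables.

By (E) we obtain an extension whose type lies in $Z$. In it, $s_t$ may have infinite standard part, but $\st E_t=I$ still holds. Since $s$ obeys a triangular recurrence with positive diagonal, Lemma~\ref{lem:monotone} shows that adding $s$ does not enlarge $\F(x')$.

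\emph{Step 3.} By Lemma~\ref{lem:generic}, add an invertible $W$ with $W_t=E_tW_{t-1}$, again without enlarging $\F(x')$. Then $\Phi_t=\tilde P_ts_tW_t$ is invertible, and
\[
C_t\Phi_{t-1}=C_t\tilde P_{t-1}s_{t-1}W_{t-1}=\tilde P_ts_tE_tW_{t-1}=\Phi_t .
\]

\emph{Step 4.} Carry out Steps 1--3 for every $j$, and let $\Phi_t$ now be the block-diagonal matrix of the resulting solutions. Add the variable $u_t=\Phi_t^{-1}h_t$. It satisfies
\[
u_t=(\Phi_t^{-1}A_t\Phi_{t-1})\,u_{t-1}+\Phi_t^{-1}B_t .
\]
The matrix in parentheses is block upper triangular with diagonal blocks $\lambda_{j,t}I$. It is therefore upper triangular with nonnegative diagonal, and Lemma~\ref{lem:monotone} gives $\F(x',u)=\F(x')\subseteq\B$. As $h_t=\Phi_tu_t$, we conclude that $\F(x,h)\subseteq\B$.
\end{proof}

The following is the main result of this section.

\begin{proposition}\label{prop:layer}
In some extension there is a random variable $\kappa$ with values in $K$ such that $\kappa_1\kappa_0^{-1}$ is $\F(x)$-measurable and
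\[
\F(x,h)\subseteq\F(x)\vee\sigma(\kappa).
\]
\end{proposition}

\begin{proof}
For each block of kind (ii), apply Theorem~\ref{thm:aco} to $\bar C_j$ and $\F(x)$, obtaining $Q_j,V_j,D_j,R_j$. For a block of kind (i), take $Q_j=K_{(j)}$, $D_j=\bar C_j$ and $V_j=R_j=I$. Let $Q=\prod_jQ_j\le K$ and $D=(D_j)_j$.

The map $(\omega,\kappa)\mapsto(T\omega,D(T\omega)\kappa)$ on $\Omega\times Q$ preserves the product of $\Prob$ and Haar measure. Pass to an ergodic component that projects onto $\Prob$. Then $\kappa_t=D_t\kappa_{t-1}$, so $\B=\F(x)\vee\sigma(\kappa)$ is invariant.

Fix a block and omit its index. Put $P_t=V_t\kappa_t$ and $U_t=\kappa_{t-1}^{-1}R_t\kappa_{t-1}$. The matrix $U_t$ is upper triangular with positive diagonal, by the normalisation property in Theorem~\ref{thm:aco}. Moreover,
\[
\bar C_tP_{t-1}=V_tD_tR_t\kappa_{t-1}=V_tD_t\kappa_{t-1}U_t=P_tU_t .
\]
It remains to apply Lemma~\ref{lem:triangular}.
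\end{proof}

\subsection{Compact group extensions}

The next lemma is the classical Mackey group construction. We include its short proof.

\begin{lemma}\label{lem:mackey}
Let $\B$ be invariant, $\Gamma$ be a compact metrisable group, and $\gamma\colon\Omega\to\Gamma$ be such that $\gamma_0^{-1}\gamma_1$ is $\B$-measurable. There is a closed subgroup $\Lambda\le\Gamma$ such that the conditional law of $\gamma$ given $\B$ is the Haar measure of the coset $\Lambda\gamma$.
\end{lemma}

\begin{proof}
Let $\pi$ be this conditional law, viewed as a random measure. Since $\B$ is invariant, $\pi\circ T$ is the conditional law of $\gamma_1$, which is the right translate of $\pi$ by $\gamma_0^{-1}\gamma_1$. So the translate $\pi\gamma^{-1}$ is $T$-invariant, and hence equal to a constant measure $\mu$. That is, $\pi=\mu\gamma$ almost surely.

Conditioning this identity on $\B$, we get $\pi=\mu\gamma'$ for $\pi$-almost every $\gamma'$. Equivalently, $\mu\eta=\mu$ for $\mu$-almost every $\eta$. Thus $\mu$ is carried by its right stabiliser $\Lambda$, and is the Haar measure of $\Lambda$.
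\end{proof}

Suppose that $g\colon\Omega\to G$ and that $g_0^{-1}g_1$ is $\B$-measurable. By the lemma, the conditional law of $g$ given $\B$ is uniform on $H(\B)g$ for a subgroup $H(\B)\le G$. This coset is $\B$-measurable, so for invariant $\B'\supseteq\B$ we have $H(\B')\le H(\B)$. The subgroup $H(\B)$ is unchanged when we pass to an extension.

\begin{corollary}\label{cor:goursat}
Let $K$ be a compact Lie group, and let $\kappa\colon\Omega\to K$ be such that $\kappa_1\kappa_0^{-1}$ is $\B$-measurable. Then $N=H(\B\vee\sigma(\kappa))$ is normal in $H(\B)$, and $H(\B)/N$ is involved in $K$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:mackey} to $\gamma=(g,\kappa^{-1})$, obtaining $\Lambda\le G\times K$. The projection of $\Lambda$ to $G$ is $H(\B)$. Conditioning further on $\kappa$ shows that $N=\{n:(n,1)\in\Lambda\}$, which is normal in $H(\B)$.

Let $K'$ be the projection of $\Lambda$ to $K$. Sending $k$ to $nN$ whenever $(n,k)\in\Lambda$ defines a continuous surjective homomorphism $K'\to H(\B)/N$. It is trivial on the identity component. Every compact Lie group has a finite subgroup meeting all its components~\cite{Lee}, and such a subgroup of $K'$ maps onto $H(\B)/N$.
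\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We begin with the upper bound. Suppose that it fails. Then there are $\varepsilon>0$ and arbitrarily large $n$, each with a choice of $\theta_1,\ldots,\theta_n$ and initial states, for which the accuracy is at least $1/b+\varepsilon$.

For such an $n$, run the network on a uniformly random word of length $n$. Let $v_t=(\theta_t,a_t,h^1_t,\ldots,h^L_t,g_t)$ for $0\le t\le n$, with $g_0=1$, and set all undefined entries and all other $v_t$ to zero. Choose $\tau\in\{1,\ldots,n\}$ uniformly and independently of the word, and let $\mu_n$ be the law of the type of $(v_{\tau+t})_{t\in\Z}$.

Let $\mu$ be a weak limit point of the $\mu_n$. Since formulas define clopen sets, their probabilities pass to the limit. Thus $\mu$ is shift-invariant, the recurrences \eqref{eq:stack} and $g_t=g_{t-1}a_t$ hold $\mu$-almost surely, and $\mu(o_0=g_0)\ge1/b+\varepsilon$. Write
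\[
\F_\ell=\F(\theta,a,h^1,\ldots,h^\ell)\qquad(0\le\ell\le L).
\]

\begin{claim}
Under almost every ergodic component of $\mu$, the variable $g_0$ is uniform on $G$ and independent of $\F_0$.
\end{claim}

\begin{proof}
Let $\psi$ be a formula in the $\theta_i,a_i$ with $|i|\le r$, let $c\in G$, and put
\[
f=\one[\psi]\,\bigl(\one[g_0=c]-1/|G|\bigr).
\]
Let $t>2r+1$. Under $\mu_n$, condition on a value of $\tau$ with $r<\tau\le n-t-r$, and on all letters except $a_{\tau+r+1}$. This determines $f$ and the truth value of $\psi$ shifted by $t$, while $g_{\tau+t}$ remains uniform. Letting $n\to\infty$ gives $\int f\cdot(f\circ\sigma^t)\,d\mu=0$.

Hence the ergodic averages of $f$ tend to zero in $L^2(\mu)$, and $f$ has mean zero under almost every ergodic component. There are countably many pairs $(\psi,c)$.
\end{proof}

Choose an ergodic component $\Prob$ that satisfies the recurrences and the conclusion of the claim, and has $\Prob(o_0=g_0)>1/b$. With the shift on $S(v)$, it is a process. Put $H_\ell=H(\F_\ell)$, so that $H_0=G$.

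Apply Proposition~\ref{prop:layer} to layer $\ell$, with $x=(\theta,a,h^1,\ldots,h^{\ell-1})$. In some extension, $\F_\ell\subseteq\F_{\ell-1}\vee\sigma(\kappa)$ with $\kappa\in K_\ell$. Corollary~\ref{cor:goursat} then gives a subgroup $N_\ell$ such that
\[
N_\ell\trianglelefteq H_{\ell-1},\qquad N_\ell\le H_\ell,\qquad H_{\ell-1}/N_\ell\text{ is involved in }K_\ell .
\]
Set $G_0=G$ and $G_\ell=G_{\ell-1}\cap N_\ell$. Then $G_\ell\le H_\ell$ for all $\ell$. Consequently $G_\ell$ is normal in $G_{\ell-1}$, and $G_{\ell-1}/G_\ell$ embeds in $H_{\ell-1}/N_\ell$, so it too is involved in $K_\ell$. We have built a chain \eqref{eq:chain}, and therefore $|H_L|\ge|G_L|\ge b$.

The output $o_0$ is $\F_L$-measurable, whereas given $\F_L$ the variable $g_0$ is uniform on a coset of $H_L$. So $\Prob(o_0=g_0)\le1/|H_L|\le1/b$, a contradiction.

We now prove the converse. Take a chain \eqref{eq:chain} with $|G_L|=b$, finite subgroups $F_\ell\le K_\ell$, and surjective homomorphisms $\phi_\ell\colon F_\ell\to G_{\ell-1}/G_\ell$. Fix representatives of the right cosets of each $G_\ell$ in $G$, with $1$ representing $G_\ell$ itself. Let $r^\ell_t$ be the representative of $G_\ell g_t$. We arrange inductively that the states of the first $\ell$ layers at time $t$ determine $r^\ell_t$. For $\ell=0$ this is trivial.

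Let $q_t\in G_{\ell-1}/G_\ell$ be the class of $g_t(r^{\ell-1}_t)^{-1}$. Then $q_t=q_{t-1}c_t$, where $c_t$ is the class of
\[
r^{\ell-1}_{t-1}\,a_t\,(r^{\ell-1}_t)^{-1}\in G_{\ell-1}.
\]
By induction, $c_t$ is a function of $y^\ell_t$. Let layer $\ell$ have initial state $I$, additive term $0$, and a transition $A_t\in F_\ell$ with $\phi_\ell(A_t)=c_t^{-1}$. Its state stays in $F_\ell$ and satisfies $\phi_\ell(h^\ell_t)=q_t^{-1}$. Together, $q_t$ and $r^{\ell-1}_t$ determine $r^\ell_t$.

Finally, output $r^L_t$. Since $g_t$ is uniform, this is correct with probability $1/|G_L|=1/b$. All the maps are given by finite tables, so they can be taken to be semialgebraic with real coefficients. \qed

\section{Other applications}

We now turn from accuracy to language recognition. A \emph{network} over a finite alphabet $\Sigma$ is a definable architecture with a constant $\theta$, fixed initial states, and outputs in $\{0,1\}$. It \emph{recognises} a language if, on every nonempty word, its last output is $1$ exactly when the word belongs to the language.

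\begin{corollary}\label{cor:regular}
A regular language with syntactic monoid $M$ is recognised by a network, of some depth and width,
\begin{itemize}
\item[(a)] with nonnegative-diagonal triangular layers if and only if it is star-free;
\item[(b)] with real triangular layers if and only if every subgroup of $M$ is a $2$-group;
\item[(c)] with complex triangular layers if and only if every subgroup of $M$ is solvable;
\item[(d)] with layers in block form and blocks of size at most $k$ if and only if every composition factor of every subgroup of $M$ is involved in $\Orth(k)$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $K$ be the trivial group, $\{\pm1\}$, $\SO(2)$ or $\Orth(k)$, respectively. In each case the stated condition says that all composition factors of subgroups of $M$ are involved in $K$. For (a) this is Sch\"utzenberger's theorem~\cite{Straubing}.

Suppose that the language is recognised, and let $G$ be a nontrivial subgroup of $M$. Choose a nonempty word $w_c$ representing each $c\in G$, and finitely many contexts $(z,z')$ that distinguish the elements of $M$. For each context, run a copy of the network that starts in the state reached after $z$ and reads the whole of $w_{a_t}$ at step $t$. A definable output map can append $z'$ in each copy and recover $g_t$ from the answers.

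The new transitions are products of boundedly many old ones, and depend definably on the letter and the lower layers. They are again in block form, with rotation groups contained in powers of $K$. The new architecture makes no errors, so Theorem~\ref{thm:main} gives $b=1$. Every composition factor of $G$ is thus involved in a power of $K$. Being simple, it is involved in $K$.

Conversely, by the Krohn--Rhodes theorem~\cite{KR}, the language is recognised by a cascade of two-state reset automata and simple groups dividing $M$. A reset automaton is a scalar layer with gate in $\{0,1\}$. A group involved in $K$ is implemented as in Section~\ref{sec:proof}.
\end{proof}

By Jordan's theorem on finite linear groups, part (d) implies that no fixed block size suffices for all alternating groups.

We next consider layers whose transitions do not depend on the input. Alsmann et al.~\cite{Alsmann} call a network \emph{mixed} if each layer has either nonnegative diagonal transitions or a constant transition matrix. Working with rounded arithmetic, they show that mixed networks recognise all regular languages in $\AC$, and ask whether they can go further, for example to parity. In exact arithmetic the answer for regular languages is negative.

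\begin{proposition}\label{prop:mixed}
The upper bound of Theorem~\ref{thm:main} also holds if some layers have an arbitrary definable transition depending on $\theta_t$ alone, and their rotation groups are taken to be trivial. In particular, mixed networks have asymptotic accuracy at most $1/2$ on parity. The regular languages they recognise are exactly those in $\AC$.
\end{proposition}

\begin{proof}
For such a layer, put $Q_0=I$ and take successive QR decompositions $A_tQ_{t-1}=Q_tR_t$, where $Q_t$ is orthogonal and $R_t$ is upper triangular with nonnegative diagonal. These matrices do not depend on the input. We may therefore append $Q_{t-1},Q_t,R_t$ to $\theta_t$ and store $Q_t^{-1}h_t$ in place of $h_t$. The new layer has transition $R_t$, and the outputs are unchanged. This proves the first two statements.

Let $\eta$ be the syntactic morphism of a regular language. By~\cite{BCST}, the language is in $\AC$ if and only if no set $\eta(\Sigma^m)$ contains a nontrivial group. In that case it is first-order definable from the order and the positions modulo some integer.

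If $\eta(\Sigma^m)$ contains a nontrivial group, repeat the proof of Corollary~\ref{cor:regular} with all words $w_c$ of length $m$. Constant transitions remain constant, so a mixed network for the language would contradict the first statement. Otherwise, a constant cyclic permutation matrix labels each letter with its position modulo the required integer. On labelled words the language is first-order definable from the order, hence star-free~\cite{Straubing}, and Corollary~\ref{cor:regular}(a) applies.
\end{proof}

Lastly, the method gives more on unary inputs. Grazzi et al.~\cite{Grazzi} show at finite precision that nonnegative eigenvalues do not suffice for counting modulo two. Petty et al.~\cite{Petty} ask whether Gated DeltaNet with nonnegative eigenvalues can perform modular counting at mixed or logarithmic precision. Its transitions are $\alpha(I-\beta kk^{\mathsf T})$ with $\alpha,\beta\in[0,1]$ and $\|k\|\le1$. The following rules this out in exact arithmetic whenever $\beta$ is bounded away from $1$.

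\begin{proposition}
Suppose that all layers of a network are in block form, and that all values of the $C_j$ have only positive real eigenvalues. Then the network does not recognise $(a^m)^*$ for any $m\ge2$.
\end{proposition}

\begin{proof}
Suppose that it does. Form a process from its runs on the words $a^n$ as in Section~\ref{sec:proof}, omitting $g$. Almost surely, exactly one of $o_1,\ldots,o_m$ equals $1$.

The $\sigma$-algebra $\F_0$ is trivial. If $\F_{\ell-1}$ is trivial, then each $\bar C_j$ of layer $\ell$ is constant. It is an invertible limit of matrices with positive eigenvalues, so it has positive eigenvalues, and \eqref{eq:tri} holds with constant $P$ and $U$. By Lemma~\ref{lem:triangular}, $\F_\ell$ is trivial. Hence all the outputs $o_t$ are almost surely equal to the same constant, a contradiction.
\end{proof}

The bound on condition numbers in (ii) was used only to make the standard parts $\bar C_j$ invertible. We leave open whether Theorem~\ref{thm:main} holds for arbitrary diagonal blocks of size $k$, with rotation group $\Orth(k)$.

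\end{document}
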